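\documentclass[twoside,leqno]{article}
\usepackage[letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algpseudocode,algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bl}{\mathrm{b}}
\newcommand{\rd}{\mathrm{r}}
\DeclareMathOperator{\lft}{left}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\define}[1]{\textbf{#1}}

\title{Length Spectra of Weighted Graphs on Surfaces in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

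\begin{abstract}
Let $G$ be a graph with $n$ edges and non-negative integer weights, embedded on a closed oriented surface of genus $g\ge 2$. Its marked length spectrum assigns to each free homotopy class the weight of a shortest closed walk in that class. By work of Schrijver, twice this function counts intersections with a unique system of closed curves, which we call the kernel system. Delecroix, Fontaine and Lazarus [\textit{On the computation of Schrijver's kernels}, 2026] compute this system for unit weights. For weights written in binary, its size can be exponential. We prove that it consists of at most $n$ distinct curves, each described by a straight-line program of polynomial size, and we compute these programs in polynomial time.

It follows that one can decide in polynomial time whether two weighted graphs have the same marked length spectrum, and compute exactly the largest ratio between their spectra. After polynomial preprocessing, the length of a class given by $\ell$ edges is found with $O(\ell\log^2 W)$ operations, where $W$ is $n$ plus the total weight. Equality of \emph{unmarked} spectra can be tested in randomized polynomial time, and the first $k$ values can be listed in time polynomial in $k$ and the input size. Polynomial algorithms for comparing and listing weighted spectra were previously known on the torus.
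\end{abstract}

\section{Introduction}
\subsection{Kernels of Weighted Graphs}

Let $G$ be a graph with $n$ edges cellularly embedded on a closed oriented surface $S$ of genus $g\ge 2$, and let $w$ give each edge a non-negative integer weight. For a free homotopy class $\gamma$, write $\lambda_w(\gamma)$ for the least weight of a closed walk of $G$ in $\gamma$. The function $\lambda_w$ is the \define{marked length spectrum}. The multiset of its values on non-trivial classes is the \define{unmarked length spectrum}.

Schrijver~\cite{Sch91,Sch92} proved that there is a unique multiset $\K_w$ of primitive unoriented curves such that
\[
2\lambda_w(\gamma)=\sum_{c\in\K_w} i(c,\gamma)\qquad\text{for all }\gamma,
\]
where $i$ is the geometric intersection number. We call $\K_w$ the \define{kernel system} of $(G,w)$. It is a discrete counterpart of the geodesic current of a Riemannian metric~\cite{Bon88,Ota90}; see~\cite{Erl19,MT26} for related results. When $G$ is the radial graph of an embedded graph $H$ and all weights are one, $\K_w$ consists of two copies of the medial curves of any minor kernel of $H$. Delecroix, Fontaine and Lazarus~\cite{DFL26} compute such a minor kernel in $O(n^3\log n)$ time, and use it to compare and evaluate spectra of unweighted graphs.

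On the torus, the weighted case is also understood. Delecroix, Ebbens, Lazarus and Yakovlev~\cite{DELY24} give polynomial algorithms to evaluate the spectrum, to list its first $k$ values and to compare marked spectra, and a randomized one to compare unmarked spectra. They rely on the fact that homotopy and homology agree on the torus. In higher genus, Ebbens and Lazarus~\cite{EL24} compute the second and third values of the spectrum and raise the question of further values. To compare two weighted graphs, the only method we know of is to subdivide each edge $e$ into $w(e)$ edges, which takes exponential time. Testing short curves is not enough: two spectra may first differ on a curve with exponentially many edges (Appendix~\ref{app:example}).

We solve all these problems in every genus. Put $W=n+\sum_e w(e)$, summing over both weight functions when there are two. Throughout, \emph{polynomial} means polynomial in $n$ and $\log W$; the genus is part of the input. Long curves are described by straight-line programs (SLPs), that is, grammars generating a single word.

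\begin{theorem}\label{thm:kernel}
The kernel system $\K_w$ contains at most $n$ distinct curves. Their multiplicities, and an SLP for each of them, can be computed in polynomial time.
\end{theorem}

The first application is the comparison of marked spectra.

\begin{theorem}\label{thm:compare}
Let $w,w'$ be two weight functions on $G$. One can decide in polynomial time whether $\lambda_w=\lambda_{w'}$ and whether $\lambda_w\ge\lambda_{w'}$. If $\lambda_{w'}\neq0$, the ratio $\lambda_w(\gamma)/\lambda_{w'}(\gamma)$ attains its minimum over the classes with $\lambda_{w'}(\gamma)>0$. This minimum, and an SLP for a curve attaining it, can be computed in polynomial time.
\end{theorem}

The inverse of this minimum is the analogue of Thurston's stretch factor between hyperbolic metrics~\cite{Thu86}. Two different graphs drawn on $S$ are covered by the theorem: overlay their duals, and let each weight function vanish on the edges of the other graph.

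\begin{theorem}\label{thm:query}
After polynomial preprocessing, $\lambda_w(c)$ can be computed for any closed walk $c$ with $\ell$ edges using $O(\ell\log^2W)$ operations on integers of $O(\log(\ell W))$ bits. For unit weights, $O(\ell\log n)$ operations suffice.
\end{theorem}

The previous bounds per query were $O(gn\ell\log(n\ell))$ for weighted graphs~\cite{CE10} and $O(g(n+\ell)\log(n+\ell))$ for unit weights~\cite{DFL26,DL19,Dub24}. Our preprocessing is much slower than theirs, and we have not tried to optimize its exponent.

\begin{theorem}\label{thm:unmarked}
Suppose that all weights are positive.
\begin{enumerate}
\item Deciding whether two weighted graphs, on closed oriented surfaces of genus at least two, have the same unmarked spectrum is in $\mathsf{coRP}$. It can be done deterministically in time polynomial in $W$.
\item The first $k$ values of the unmarked spectrum can be computed in time polynomial in $n$, $\log W$ and $k$.
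\end{enumerate}
\end{theorem}

\subsection{Technical Overview and Article Organization}

The algorithm of~\cite{DFL26} removes bigons one at a time, and there may now be exponentially many of them. We proceed differently. We first show that the kernel system has a short description, and then reconstruct this description from values of $\lambda_w$.

\bigskip

The short description is obtained in Section~\ref{sec:complexity}. A convexity argument lets us draw $\K_w$ on the dual graph along unique shortest paths, in such a way that the edge loads still define the same spectrum. Two lifted curves through a common arc must then cross, since otherwise we could reconnect them into a system with more intersections than the loads allow. The curves therefore behave like orbits of an interval exchange. They have only $O(n^2L)$ distinct subwalks of each length $L$, so they are compressible. This drawing is unknown to the algorithm. We show that compressibility survives the passage to the canonical representatives of~\cite{CDD24}.

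\bigskip

Section~\ref{sec:evaluate} evaluates $\lambda_w$ on a curve given by an SLP, using min-plus products along the tight octagonal decomposition of~\cite{CE10}. Section~\ref{sec:ranks} expresses intersection numbers with a system of curves through the lexicographic ranks of their subwalks. These ranks obey the backward search rule of the Burrows--Wheeler transform~\cite{FM05}.

\bigskip

Section~\ref{sec:algorithm} contains the main algorithm. An alternating sum of four lengths, a finite version of Otal's cross-ratio~\cite{Ota90}, counts the curves of $\K_w$ that pass to the left of a given walk. With these counts we recover each curve by building its Lempel--Ziv factorization phrase by phrase.

\bigskip

The applications are in Section~\ref{sec:applications}. Marked spectra are compared by linear programming, and unmarked spectra through a determinant of polynomial size for their zeta function. The second part of Theorem~\ref{thm:unmarked} does not need the kernel system and is proved in Appendix~\ref{app:first}.

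\section{Preliminaries}\label{sec:prelim}

\paragraph{Walks and Lifts}
The edge sets of $G$ and of its dual $G^*$ are both identified with $E$. An \define{arc} is an oriented edge, and a bar denotes reversal. We treat walks as words over the arcs and write $|c|$ for the number of edges of $c$. The \define{load} of a family of walks is the vector in $\N^E$ counting how often each edge is traversed. We define $\lambda_x$ for all $x\in\R_+^E$.

Fix a hyperbolic metric on $S$. A non-contractible closed walk lifts to periodic bi-infinite paths in the universal covering $\widetilde S$, each with two endpoints at infinity. Two such lifts with a common endpoint are preserved by a common non-trivial deck transformation. The number $i(c,c')$ counts the lifts of $c'$ whose endpoints are linked with those of a fixed lift of $c$, modulo translation by one period of $c$. It is homogeneous under taking powers.

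A primitive class $\gamma$ defines an annular covering $S_\gamma$ of $S$. A closed walk in $S_\gamma$ splits into closed walks without repeated vertices, and these have winding number $0$ or $\pm1$. Hence:
\begin{equation}\label{eq:annulus}
\text{a closed walk of winding number $m\ge1$ has $m$ pieces of winding number one.}
\end{equation}

\paragraph{Systems and Routings}
A \define{system} $\C$ is a finite multiset of primitive unoriented classes, and $i(\C,\gamma)=\sum_{c\in\C}i(c,\gamma)$. A \define{routing} of $\C$ represents each of its members by a closed walk in $G^*$. For any closed walks $c_1,\dots,c_k$ in $G^*$ with load $x$, counting crossings gives
\begin{equation}\label{eq:weak}
\textstyle\sum_j i(c_j,\gamma)\le\lambda_x(\gamma)\qquad\text{for all }\gamma.
\end{equation}

\begin{proposition}[Schrijver~\cite{Sch91,Sch92}; see also~\cite{GS97}]\label{prop:schrijver}
There are closed walks $c_1,\dots,c_k$ in $G^*$ with load $2w$ such that $\sum_j i(c_j,\cdot)=2\lambda_w$. Moreover, a system $\C$ is determined by the function $i(\C,\cdot)$.
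\end{proposition}

Discarding contractible walks and splitting powers by~\eqref{eq:annulus}, we obtain $\K_w$ together with a routing of load at most $2w$. Note also that $\lambda_w(\gamma^k)=k\lambda_w(\gamma)$.

\paragraph{Compressed Words}
An \define{SLP} of size $s$ has $s$ symbols, each defined as a letter or as the concatenation of two earlier symbols. On words given by SLPs, one can compute in polynomial time concatenations, powers, reversals, factors, images under deterministic finite transducers, longest common prefixes, first occurrences of a pattern, and smallest periods~\cite{Loh12}. We also use the following results about a word $u$.
\begin{enumerate}
\item[(S1)] If $u$ has at most $\delta L$ distinct factors of each length $L$, it has an SLP of size $O(\delta\log^2|u|)$~\cite{KNP23}.
\item[(S2)] The \emph{Lempel--Ziv factorization} cuts $u$ from left to right into phrases. Each phrase is the longest word occurring in the part already cut, or a new letter. The number $z$ of phrases is at most the size of any SLP for $u$. The factorization can be converted in polynomial time into an SLP of size $O(z\log|u|)$~\cite{Ryt03}.
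\item[(S3)] Given an SLP for $u$ and an integer $k$, the position of the $k$-th smallest suffix of $u$ can be found in polynomial time~\cite[Th.~1.1]{KK23}. (The Lempel--Ziv parsing required there is obtained by compressed pattern matching.) By binary search, one can thus count the suffixes that are smaller than, or begin with, a given compressed word.
\item[(S4)] Sort the suffixes of $u$ and list the letters preceding them. If $u$ has an SLP of size $s$, this list has $O(s\log^2|u|)$ runs of equal letters~\cite{KK20}.
\end{enumerate}

\paragraph{Reducing Triangulations}
Following Colin de Verdi\`ere, Despr\'e and Dubois~\cite{CDD24}, a \define{reducing triangulation} has all degrees at least eight and its triangles properly colored blue and red. A walk makes a $k$-turn at a vertex if it leaves $k$ triangles on its left, and a $-k$-turn if it leaves $k$ on its right. A subscript $\bl$ or $\rd$ gives the color on the left of the incoming arc. A walk, closed or not, is \define{reduced} if it makes no turn $0$, $\pm1$ or $\pm2_\rd$. A reduced closed walk is \define{strongly reduced} unless all its turns are $3_\rd$ or all are $-3_\bl$. Both notions are stable under reversal.

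\begin{proposition}[\cite{CDD24}]\label{prop:reduced}
Every walk is homotopic to a unique reduced walk. Every non-contractible closed walk is freely homotopic to a unique strongly reduced closed walk. Both can be computed in linear time.
\end{proposition}

We write $[x,y]$ for the reduced path between two vertices of the universal covering. By uniqueness, reduced paths are simple, and two of them meet in a single subpath or not at all. A walk is \define{straight} if all its turns are $3$ or all are $-3$. A straight closed walk, or its class, is \define{exceptional}.

We fix a reducing triangulation $T$ as follows. Take a system of quads for $G$~\cite{LR12,EW13}. It has two vertices of degree $4g$, and each arc of $G$ translates into a walk of at most two of its arcs. Orient the curves that cross the quads through opposite sides. Each quad then has two adjacent entry sides and two adjacent exit sides. Cut it by a diagonal into a blue triangle containing the former and a red triangle containing the latter. The result $T$ has $O(g)$ edges. Closed walks in any of $G$, $G^*$, $T$ translate into freely homotopic closed walks in any other, by replacing each arc with a walk of length $n^{O(1)}$.

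Let $\pi_k$ be the permutation of the arcs of $T$ given by making a $k$-turn. Up to orientation, the primitive exceptional walks are the cycles of $\pi_3$, so their total length is $O(g)$. The permutation $\pi_4\pi_3^{-1}$ rotates arcs around their origin, so $\pi_3$ and $\pi_4$ generate a transitive group. Hence \emph{any arc can be joined to any other by a reduced walk of length $O(g)$}.

\section{Complexity of the Kernel System}\label{sec:complexity}

Write $\K=\K_w$. This section proves the following structural result.

\begin{theorem}\label{thm:structure}
The system $\K$ has at most $n$ distinct curves. Their strongly reduced representatives in $T$ have total length $W^{O(1)}$, counted with multiplicity. If $c$ is one of these representatives, the periodic word $c^\infty$ has at most $\delta L$ distinct factors of each length $L$, where $\delta$ is polynomial.
\end{theorem}

\subsection{An Exact Routing}
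Orient the curves of $\K$, equal curves in the same way. A routing of $\K$ with load $x$ is \define{exact} if $\lambda_x=i(\K,\cdot)$. Its \define{lines} are the lifts of its walks to $\widetilde S$. The next proof breaks ties between shortest paths by area, as in~\cite{EFL18}.

\begin{lemma}\label{lem:exact}
There is an exact routing of $\K$ with at most $2W$ edges in total, in which equal curves receive the same walk, and any two lines through a common arc meet along a single common subpath.
\end{lemma}

\begin{proof}
Let $P$ be the sum of $\R_+^E$ and the convex hull of the loads of all routings of $\K$. A subset of $\N^E$ has finitely many minimal elements, so $P$ is a rational polyhedron. It contains $2w$. For each $\gamma$, the function $x\mapsto\lambda_x(\gamma)$ is concave and non-decreasing. By~\eqref{eq:weak} it is at least $i(\K,\gamma)$ on $P$, and equality holds at $2w$. Equality therefore holds on the whole face $F$ of $P$ that has $2w$ in its relative interior. Choose $y\in\N^E$ such that $F$ is the set of minimizers of $\langle y,\cdot\rangle$ on $P$.

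Compare two paths $p,q$ with the same endpoints in the lift of $G^*$ by the lexicographic sign of
\[
\bigl(y(p)-y(q),\ |p|-|q|,\ \operatorname{area}(p\bar q)\bigr),
\]
where the area is the sum of the winding numbers around all faces. Subpaths of minimal paths are minimal. Minimal paths are also unique. Indeed, two distinct ones would visit their common vertices in the same order, so two of their subpaths would form a simple cycle, and a simple cycle has non-zero area.

Let $\gamma$ be a curve of $\K$. Since $S_\gamma$ is non-compact, there is an antisymmetric function $\alpha$ on its arcs that sums to one around every face. Give each arc the lexicographically positive cost $(y,1,\alpha)$. Route $\gamma$ along a closed walk of winding number one and minimal cost. Such a walk exists because only finitely many have a given number of edges. By~\eqref{eq:annulus}, its $m$-th power has minimal cost among closed walks of winding number $m$. Hence all subpaths of its lines are minimal.

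The load of this routing minimizes $\langle y,\cdot\rangle$, so it lies in $F$ and the routing is exact. Among routings with load in $F$, this one has the fewest edges. As $2w$ dominates a convex combination of such loads, it has at most $2W$ edges.

Finally, parametrize two lines $\Lambda_1,\Lambda_2$ by $\Z$ so that they agree at $0$ and $1$ along a common arc. Suppose $\Lambda_1(s)=\Lambda_2(t)$. The number of edges of a minimal path depends only on its unordered pair of endpoints. So $|s|=|t|$ and $|s-1|=|t-1|$, which gives $s=t$. By uniqueness, the lines agree between $0$ and $s$.
\end{proof}

Fix this routing, with load $x$. We use its exactness in the following form.
\begin{itemize}
\item[$(*)$] Take several copies of the routing, and replace some walks $c_j$ by closed walks $c'_k$ with the same total load. Then $\sum_k i(c'_k,\cdot)\le\sum_j i(c_j,\cdot)$.
\end{itemize}
This follows from~\eqref{eq:weak}, since $\lambda_{mx}=m\,i(\K,\cdot)$.

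\begin{lemma}\label{lem:cross}
Two distinct lines through a common arc cross: the one arriving from the left leaves on the right.
\end{lemma}

\begin{proof}
The lines have no common endpoint. Otherwise their common subpath would be invariant under a deck transformation, and they would coincide. Their union is thus a tree with four infinite rays and four distinct endpoints.

Let $h_1,h_2$ be the deck transformations advancing the two lines by one period. If the lines do not cross, the axes of $h_1$ and $h_2$ are disjoint and point in the same direction. Let $D>0$ be their distance and $l$ the hyperbolic translation length. Then
\[
\cosh\tfrac{l(h_1h_2)}2=\cosh\tfrac{l(h_1)}2\cosh\tfrac{l(h_2)}2+\cosh D\,\sinh\tfrac{l(h_1)}2\sinh\tfrac{l(h_2)}2,
\]
so $l(h_1h_2)>l(h_1)+l(h_2)$.

Now take two copies of the routing. Pick the first walk in one copy and the second walk in the other, and concatenate them at the common arc. By $(*)$ we have $i(h_1h_2,\cdot)\le i(h_1,\cdot)+i(h_2,\cdot)$. Hyperbolic length is the intersection number with the Liouville current, which is a limit of weighted closed curves~\cite{Bon88}. Thus $l(h_1h_2)\le l(h_1)+l(h_2)$, a contradiction.
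\end{proof}

\begin{proposition}\label{prop:routing}
The system $\K$ has at most $n$ distinct curves. Each is represented by a closed walk in $G^*$ with an SLP of size $O(n^2\log^2W)$.
\end{proposition}

\begin{proof}
A linear dependence between the loads of distinct curves would give two different systems, made of these curves, with the same load. Applying $(*)$ in both directions, they would have the same intersection function. This contradicts Proposition~\ref{prop:schrijver}. The loads are thus linearly independent in $\R^E$.

Let $p(L)$ be the number of distinct words of length $L$ read along lines. Order the lines through a fixed lifted arc $e$ from left to right according to their pasts. By Lemma~\ref{lem:cross}, this orders their futures from right to left. Along this order, the word of length $L$ ending with $e$ varies monotonically, and so does the arc following $e$. The number of distinct pairs is therefore at most the number of such words plus the number of such arcs. Summing over the arcs $e$ of $G^*$ gives $p(L+1)\le p(L)+p(2)$. Hence $p(L)\le4n^2L$, and (S1) applies.
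\end{proof}

\subsection{Reduced Representatives}

\begin{lemma}\label{lem:triangle}
For any vertices $x,y,z$ in the lift of $T$, the path $[x,z]$ is the concatenation of a prefix of $[x,y]$, at most $13$ straight walks, and a suffix of $[y,z]$.
\end{lemma}

\begin{proof}
If every vertex of $[x,z]$ lies on $[x,y]$ or $[y,z]$ and the two shared parts meet, there is nothing to prove. Otherwise, removing the shared parts at $x$, $y$ and $z$ leaves a simple closed curve with three corners and three reduced sides. Orient it so that the disk it bounds is on its left.

Let $k_v$ be the number of triangles of the disk at a boundary vertex $v$. Put $\epsilon_v=1$ if the color on the left changes from blue to red at $v$, $\epsilon_v=-1$ for the opposite change, and $\epsilon_v=0$ otherwise. The color changes exactly when $k_v$ is even, and $\sum\epsilon_v=0$. Euler's formula gives
\[
\sum_{v\text{ boundary}}(3-k_v-\epsilon_v)+\sum_{v\text{ interior}}(6-\deg v)=6 .
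\]
A boundary term equals $2$ for the turns $1$ and $2_\rd$. It equals $0$ for the turns $2_\bl$, $3$ and $4_\rd$, and is negative for all others. Only the three corners can contribute positively. Hence there is no interior vertex, the corners have turns $1$ or $2_\rd$, and all other turns are $2_\bl$, $3$ or $4_\rd$.

Let $v$ have turn $2_\bl$, with predecessor $v^-$ and successor $v^+$. Its two triangles are a blue one $v^-vu$ and a red one $vv^+u$. Suppose that neither $v^-$ nor $v^+$ is a corner. Then $uv^-$ and $uv^+$ are interior edges, so $u$ has turn $4_\rd$. The triangles at $u$, listed from its incoming arc, are then red, blue, red, blue. But the second of them is the red triangle $vv^+u$, a contradiction.

Every $2_\bl$-turn is therefore adjacent to a corner, and there are at most six. Since $\sum\epsilon_v=0$, there are at most six $4_\rd$-turns. So each side splits into at most $13$ straight walks.
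\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The number of curves is given by Proposition~\ref{prop:routing}. The length bound follows from Lemma~\ref{lem:exact} and Proposition~\ref{prop:reduced}. Exceptional curves have length $O(g)$, so it remains to count factors for a non-exceptional $c$.

First let $u$ be any walk in $T$ with an SLP of size $s$. Apply Lemma~\ref{lem:triangle} to the rule defining a symbol. A factor of the reduced form of that symbol is straight, or is a factor of the reduced form of an earlier symbol, or straddles one of $14$ cut points. There are $O(g)$ straight walks of each length. Hence the reduced form of $u$ has at most $14sL+O(g)$ factors of length $L$.

By Proposition~\ref{prop:routing}, $c$ is freely homotopic to a closed walk $u$ in $T$ with a polynomial SLP. Lift $u$ to a path from $x$ to $hx$, where $h$ is a deck transformation, and let $\Lambda$ be the lift of $c$ preserved by $h$. Choose a vertex $z$ of $\Lambda$ such that $[z,x]$ meets $\Lambda$ only at $z$. Apply Lemma~\ref{lem:triangle} to $(z,x,h^{32}z)$ and to $(x,h^{32}x,h^{32}z)$. By the choice of $z$, the subpath $[z,h^{32}z]$ of $\Lambda$ consists of one factor of $[x,h^{32}x]$ and at most $26$ straight walks.

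As $c$ is not exceptional, each straight piece has at most $|c|$ edges. So the reduced form of $u^{32}$ contains six consecutive periods of $c^\infty$. This bounds the number of factors of $c^\infty$ of length $L\le|c|$. For $L>|c|$ there are at most $|c|$ of them.
\end{proof}

\section{Computation of the Length of a Compressed Curve}\label{sec:evaluate}

\begin{theorem}\label{thm:evaluate}
Let $c$ be a closed walk in $G$ given by an SLP of size $s$. Then $\lambda_w(c)$, and the load of a shortest closed walk homotopic to $c$, can be computed in time polynomial in $n$, $\log W$ and $s$.
\end{theorem}

We rely on two earlier results.

\begin{proposition}[Colin de Verdi\`ere and Erickson~\cite{CE10}]\label{prop:octagon}
Suppose that the weights are positive.
\begin{enumerate}
\item A closed walk with $\ell$ edges is homotopic to a shortest closed walk with at most $H(\ell)=(n\ell)^{O(1)}$ edges, a bound independent of the weights.
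\item One can compute in polynomial time an arrangement of simple closed curves, in general position with $G^*$, whose lift is isomorphic to the tiling of the hyperbolic plane by regular right-angled octagons. Any two points of $\widetilde S$ are joined by a path of minimum weighted crossing number with $G^*$ that crosses each line of this tiling at most once.
\end{enumerate}
\end{proposition}

The first item extends to non-negative weights by a limit argument, as there are finitely many walks with at most $H(\ell)$ edges.

\begin{proposition}[Holt, Lohrey and Schleimer~\cite{HLS24}]\label{prop:hls}
Fix a hyperbolic group with a finite symmetric generating set. Given an SLP for a word in the generators, one can compute in polynomial time an SLP for a geodesic word representing the same element.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:evaluate}]
Number the edges $e_1,\dots,e_n$, take $M>H(|c|)$, and put $w'(e_j)=M^nw(e_j)+M^{j-1}$. For both $w$ and $w'$, some shortest walk has fewer than $M$ edges. The $w'$-weight of such a walk, written in base $M$, shows its load in the last $n$ digits and its $w$-weight in the others. It thus suffices to compute $\lambda_w(c)$ for positive weights.

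Let $A$ be the dual of the overlay of $G^*$ with the arrangement of Proposition~\ref{prop:octagon}. An edge of $A$ crossing the edge $e$ of $G^*$ has weight $w(e)$, and the other edges have weight zero. Then $A$ has the same spectrum as $G$, and each of its vertices lies in an octagon. We first compute the distance $d(x,x')$ between the ends of a lifted walk of $A$ given by an SLP.

The reflections in the sides of one octagon generate a hyperbolic group that does not depend on the input. Its Cayley graph is the adjacency graph of the tiling, and a sequence of adjacent octagons is geodesic if and only if it crosses no line twice. Each side of the tiling is labelled by a generator. Call a face of the arrangement, together with one of the $16$ possible labellings of its sides, a \emph{frame}. A finite transducer whose states are the $O(g)$ frames converts our walk into a word in the generators. Proposition~\ref{prop:hls} and a second transducer then give an SLP for the frames and generators along a geodesic sequence $O_0,\dots,O_m$ of octagons from $x$ to $x'$. If $m=0$, some shortest path stays in $O_0$ and we find it directly.

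By Proposition~\ref{prop:octagon}, some shortest path from $x$ to $x'$ follows a geodesic sequence $O'_0,\dots,O'_m$. By hyperbolicity, $O'_j$ is within an absolute constant distance $K$ of $O_j$. Let $V_j$ be the set of lifted vertices of $A$ in the octagons within distance $K$ of $O_j$. Let $M_j$ be the $V_{j-1}\times V_j$ matrix of distances in the subgraph induced by $V_{j-1}\cup V_j$. Then $d(x,x')$ is an entry of the min-plus product $M_1\cdots M_m$. Each $M_j$ has polynomial size and depends only on a frame and a generator. So the product can be evaluated along the SLP.

Now let $c$ lift to a path from $x$ to $hx$, with $h\neq1$. Let $x^*$ be a vertex on the $h$-invariant lift of a shortest homotopic closed walk with at most $H(|c|)$ edges. Then
\[
k\lambda_w(c)=\lambda_w(c^k)\le d(x,h^kx)\le k\lambda_w(c)+2d(x,x^*).
\]
In the metric of the regular tiling, $h$ moves both $x$ and $x^*$ by at most $t=(n|c|)^{O(1)}$. The translation length of $h$ is bounded below by an absolute constant, so both points are within $O(t)$ of its axis. After translating $x^*$ by a power of $h$, they are within $O(t)$ of each other. Hence $d(x,x^*)\le(W|c|)^{O(1)}$. For $k$ larger than twice this bound, $\lambda_w(c)=\lfloor d(x,h^kx)/k\rfloor$, and $c^k$ has an SLP of polynomial size.
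\end{proof}

\section{Intersection Numbers and Ranks}\label{sec:ranks}

Let $\C$ be a system, represented by strongly reduced closed walks in $T$. Choosing a member of $\C$, an orientation and a starting arc $x_0$ gives a periodic word $x=(x_j)_{j\in\Z}$. Let $X$ be the multiset of all these words, $X_b$ the part with $x_0=b$, and $N_b=|X_b|$. The members of $X_b$ correspond to the lifts of curves of $\C$ through a fixed lift of $b$. A word $x$ is determined by its \define{future} $x_0x_1\cdots$, and also by its past.

For reduced walks $q,q'$ with the same first arc, write $q<q'$ if they diverge and $q$ leaves on the left. This is a lexicographic order if we take pairs of consecutive arcs as letters. For a finite or infinite reduced walk $q$ starting with $b$, let
\begin{itemize}
\item $\lft(q)$ be the number of words in $X_b$ whose future is less than $q$;
\item $\pre(q)$ be the number of words in $X_b$ whose future begins with $q$.
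\end{itemize}

Sort $X_b$ by futures as $x^1,\dots,x^{N_b}$. For a reduced walk $ab$ of length two and $0\le k\le N_b$, put
\[
R_{ab}(k)=\#\{j\le k: x^j_{-1}=a\},\qquad F_{ab}(k)=\lft(ab)+R_{ab}(k).
\]
Then $\lft(aq)=F_{ab}(\lft(q))$ whenever $q$ starts with $b$. The same holds with $\lft+\pre$ in place of $\lft$. Let $\chi_{ab}$ be the sum of $\pre(a'b')$ over the reduced walks $a'b'$ that arrive strictly from the left of $ab$ at its middle vertex and leave strictly on its right. Define
\begin{equation}\label{eq:phi}
\Phi_{ab}(k)=\chi_{ab}+\sum_{a'\text{ right}}R_{a'b}(k)+\sum_{a'\text{ left}}\bigl(R_{a'b}(N_b)-R_{a'b}(k)\bigr).
\end{equation}
Here the sums range over the arcs $a'\neq a$ with $a'b$ reduced that arrive from the right, respectively the left, of $ab$.

The \define{rank graph} $\A$ of $\C$ has a \define{state} $(b,k)$ for each arc $b$ and each $0\le k\le N_b$. For each reduced $ab$, it has a \define{transition} of weight $\Phi_{ab}(k)$ from $(b,k)$ to $(a,F_{ab}(k))$. A closed walk of $\A$, read backwards, lies over a reduced closed walk of $T$. The next proof counts crossings by common subpaths, as in~\cite{CL87,DL19}.

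\begin{proposition}\label{prop:rank}
Let $c=e_1\cdots e_\ell$ be a reduced closed walk. There is a closed walk of $\A$ over $c$ starting at $(e_1,k)$ if and only if
\[
\lft(c^\infty)\le k\le\lft(c^\infty)+\pre(c^\infty).
\]
Each such closed walk has weight $i(\C,c)$.
\end{proposition}

\begin{proof}
Let $\xi_j=e_je_{j+1}\cdots$, with indices modulo $\ell$. The states $(e_j,\lft(\xi_j))$ form a closed walk of $\A$. We first compute its weight.

Fix a lift $\Lambda$ of $c$. Any other reduced periodic line that meets $\Lambda$ does so along a finite subpath and has no endpoint in common with it. It is linked with $\Lambda$ exactly when it arrives and leaves on opposite sides. Sort the linked lifts of $\C$ by the first vertex of this subpath, say the one between $e_{j-1}$ and $e_j$. Those meeting $\Lambda$ in a single vertex are counted by $\chi_{e_{j-1}e_j}$. The others are words of $X_{e_j}$ with $x_{-1}\neq e_{j-1}$. They either arrive from the right with future less than $\xi_j$, or arrive from the left with future greater than $\xi_j$. By~\eqref{eq:phi},
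\begin{equation}\label{eq:intersection}
i(\C,c)=\sum_{j=1}^{\ell}\Phi_{e_{j-1}e_j}\bigl(\lft(\xi_j)\bigr).
\end{equation}

The closed walks over $c$ correspond to the fixed points of $F_c=F_{e_1e_2}\circ\dots\circ F_{e_\ell e_1}$. This map has increments $0$ or $1$, so $F_c(k)-k$ is non-increasing and the fixed points form an interval. The interval contains both bounds in the statement.

We have $F_{ab}(k)-F_{ab}(k-1)=1$ exactly when $x^k_{-1}=a$. In that case $\Phi_{ab}(k)=\Phi_{ab}(k-1)$, and the word of $X_a$ in position $F_{ab}(k)$ is the shift of $x^k$. So if $k-1$ and $k$ are both fixed by $F_c$, the two closed walks have the same weight. Moreover, prepending $c$ then leaves the future of $x^k$ unchanged, so this future is $c^\infty$. Both claims follow.
\end{proof}

If the sums in~\eqref{eq:phi} and in $\chi_{ab}$ count only the words coming from one curve $z$ of multiplicity one, the same proof gives the weight $i(z,c)$.

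\begin{lemma}\label{lem:known}
Suppose that $\C$ is given by SLPs for its strongly reduced walks and by binary multiplicities. Then $\lft(q)$ and $\pre(q)$ can be computed in polynomial time for a compressed reduced walk $q$. So can $i(\C,c)$ for an explicit reduced closed walk $c$.
\end{lemma}

\begin{proof}
For each oriented curve $u$ of $\C$, apply (S3) to $u^{m+1}$ and to $u^m$ with $m>|q|$. The difference of the counts is the contribution of the rotations of $u$.

For~\eqref{eq:intersection}, note that $R_{a'b}(\lft(\xi))=\lft(a'\xi)-\lft(a'b)$ and $R_{a'b}(N_b)=\pre(a'b)$. Two periodic words with periods $p,p'$ that agree on $p+p'$ letters are equal, so each $\xi_j$ may be truncated after $|X|+\ell$ letters.
\end{proof}

\section{Kernel Algorithm}\label{sec:algorithm}

We now apply the notation of Section~\ref{sec:ranks} to the unknown system $\K$. By Theorem~\ref{thm:structure} we have an explicit bound $N=W^{O(1)}$ on $|X|$. Let $\K^\circ$ be the non-exceptional part of $\K$, and let $\lft^\circ$ and $\pre^\circ$ be its counting functions.

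\begin{lemma}\label{lem:count}
For a compressed reduced walk $q$, the numbers $\lft^\circ(q)$ and $\pre^\circ(q)$ can be computed from $(G,w)$ in polynomial time.
\end{lemma}

\begin{proof}
Extend a reduced walk by always taking the leftmost permitted turn. After the first step, all turns are $3_\rd$. With the rightmost permitted turns, they are all $-3_\rd$ after the first step. Let $q^L$ be $q$ followed by $N+2$ leftmost steps and one $4$-turn. Define $q^R$ in the same way with rightmost steps.

Neither $q^L$ nor $q^R$ is a factor of a word of $X$, because all periods are at most $N$. For the same reason, a non-exceptional word beginning with $q$ lies strictly between $q^L$ and $q^R$. Hence $\lft^\circ(q^L)=\lft^\circ(q)$ and $\lft^\circ(q^R)=\lft^\circ(q)+\pre^\circ(q)$. It suffices to compute $\lft^\circ(\beta_1)$ for $\beta_1\in\{q^L,q^R\}$.

Let $b$ be the first arc of $q$ and put $\beta_0=b^L$. Let $\alpha_0,\alpha_1$ be the reversals of $\bar b^L,\bar b^R$; they end with $b$. Fix a reduced walk $\rho$ that is not a factor of a word of $X$, for instance $b^L$. For $j,k\in\{0,1\}$, glue $\alpha_j$ and $\beta_k$ along their common arc $b$, which we call \emph{marked}. Append $\sigma_k\,\rho\,\sigma'_j$, where $\sigma_k$ and $\sigma'_j$ are short connecting walks chosen so that the result $c_{jk}$ is a reduced closed walk. We claim that
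\begin{equation}\label{eq:crossratio}
\lft^\circ(\beta_1)=\bigl|\lambda_w(c_{00})-\lambda_w(c_{01})-\lambda_w(c_{10})+\lambda_w(c_{11})\bigr|.
\end{equation}
The lemma then follows from Theorem~\ref{thm:evaluate}.

Recall that $2\lambda_w(c_{jk})$ counts the lifts of $\K$ crossing a lift of $c_{jk}$, modulo one period. Each meets it along a subpath that contains no copy of $\rho$.

Suppose first that this subpath contains no marked arc. Either it lies in $\beta_k\sigma_k\rho$ and avoids the first and last arcs of that walk, or it does not, and then it lies in $\rho\sigma'_j\alpha_j$ and avoids the first and last arcs of that walk. The number of crossings of the first kind depends only on $k$, and that of the second kind only on $j$. Both cancel in the alternating sum.

The remaining lifts correspond to the words $x\in X_b$. Such a word diverges from $c_{jk}$ inside $\alpha_j$ and inside $\beta_k$. Put $u_j=1$ if it arrives from the left of $\alpha_j$, and $v_k=1$ if it leaves on the left of $\beta_k$; otherwise put $0$. It contributes $u_j+v_k-2u_jv_k$ to $2\lambda_w(c_{jk})$. Its contribution to the alternating sum is thus $-2(u_1-u_0)(v_1-v_0)$.

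If $x$ is not exceptional, then $u_1-u_0$ is a sign independent of $x$, and $v_0=0$. If $x$ is exceptional, it is strongly reduced, so either $x$ or its reversal has all its turns equal to $-3_\rd$. It then follows the rightmost continuation in one direction, so $v_0=v_1$ or $u_0=u_1$. This proves~\eqref{eq:crossratio}.
\end{proof}

The next lemma recovers a compressible word from prefix tests. Reconstruction along the Lempel--Ziv factorization was used by Fici, Prezza and Venturini~\cite{FPV21} to save queries. Here the running time must also be polynomial in the compressed size.

\begin{lemma}\label{lem:learn}
Let $u$ be an unknown word over a known alphabet $\Sigma$, and suppose that $u$ has an SLP of size $s$. Given an oracle deciding whether a compressed word is a prefix of $u$, an SLP for $u$ can be computed in time polynomial in $s$ and $|\Sigma|$.
\end{lemma}

\begin{proof}
Suppose that $u=pv$, where $p$ is a known union of Lempel--Ziv phrases. By (S2) we have a small SLP for $p$. We can compare $v$ lexicographically with any compressed word $q$. Indeed, a binary search with the oracle finds their longest common prefix, and trying all letters finds the next letter of $v$, if any.

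Using (S3), locate $v$ by binary search among the sorted suffixes of $p$. One of its two neighbors has the longest common prefix with $v$. This prefix is the next phrase, unless it is empty, in which case the next phrase is a letter. By (S2) there are at most $s$ rounds.
\end{proof}

\begin{algorithm}[ht]
\caption{Kernel system}\label{algo}
\begin{algorithmic}[1]
\State $\C\gets\varnothing$
\While{some arc $b$ has $\pre^\circ(b)>\pre_\C(b)$}
\State Let $x$ be the leftmost word of $X_b$ coming from $\K^\circ\setminus\C$
\State Compute an SLP for $q=x_0\cdots x_{2N-1}$\label{li:learn}
\State Add the shortest period of $q$ to $\C$, with multiplicity $\pre^\circ(q)$\label{li:add}
\EndWhile
\State Compute the multiplicities of the exceptional curves and add them to $\C$\label{li:exc}
\State \Return $\C$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
The number of curves is bounded in Theorem~\ref{thm:structure}. We show that Algorithm~\ref{algo} is correct and runs in polynomial time. The subscript $\C$ refers to the curves found so far. Their counting functions are computed by Lemma~\ref{lem:known}, and those of $\K^\circ$ by Lemma~\ref{lem:count}.

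A reduced walk $p$ starting with $b$ is a prefix of the future of $x$ if and only if
\[
\lft^\circ(p)=\lft_\C(p)\quad\text{and}\quad\pre^\circ(p)>\pre_\C(p).
\]
This gives a prefix oracle for $q$. By Theorem~\ref{thm:structure} and (S1), $q$ has a polynomial SLP. Lemma~\ref{lem:learn} therefore implements Line~\ref{li:learn}.

All periods are at most $N$, so the shortest period of $q$ is that of $x$, and every word of $X_b$ beginning with $q$ equals $x$. No non-trivial class in $S$ is its own inverse. Hence Line~\ref{li:add} adds a new curve with its correct multiplicity. After at most $n$ rounds, $\C=\K^\circ$.

For Line~\ref{li:exc}, let $z_1,\dots,z_r$ be the $O(g)$ primitive exceptional curves. Their multiplicities $m_j$ satisfy
\[
\textstyle\sum_j m_j\,i(z_j,\gamma)=2\lambda_w(\gamma)-i(\K^\circ,\gamma).
\]
We can evaluate the right-hand side on any explicit curve. By Proposition~\ref{prop:schrijver}, the functions $i(z_j,\cdot)$ are linearly independent. It remains to find polynomially many curves on which they stay independent.

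The rank graph of $\{z_1,\dots,z_r\}$ has $O(g)$ states. By Proposition~\ref{prop:rank} and the remark following it, the vector $(i(z_j,\gamma))_j$ is a sum of vector weights along a closed walk of this graph, and every closed walk arises from some $\gamma$. In each strongly connected component choose a root, and paths to and from every state. Form a closed walk from the root through each state and through each transition. The incidence vectors of these walks span those of all closed walks. The corresponding curves thus give a linear system of full rank for the $m_j$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Comparing Marked Length Spectra}
The duality in the next proof is the one behind Schrijver's homotopic circulation theorem~\cite{Sch91}.

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Compute $\K'=\K_{w'}$. It is empty exactly when $\lambda_{w'}=0$, so assume it is not. For $y\in\R_+^E$, let $\mu(y)$ be the minimum of $\langle y,x\rangle$ over the loads $x$ of routings of $\K'$. Consider the linear program
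\[
\theta=\min\{\,2\langle y,w\rangle : y\ge0,\ \mu(y)\ge1\,\}.
\]
By Proposition~\ref{prop:octagon} applied to $G^*$, the feasible region is defined by inequalities $\langle y,x\rangle\ge1$ whose coefficients have polynomially many bits. Theorem~\ref{thm:evaluate}, applied in $G^*$ to the curves of $\K'$, finds a violated inequality if there is one. The ellipsoid method~\cite{GLS88} thus computes $\theta$ and a rational optimal solution in polynomial time. We show that $\theta$ is the minimum ratio.

Let $\lambda_{w'}(\gamma)>0$, and let $y$ be the load of a $w$-shortest closed walk of $G$ in $\gamma$. Then $\langle y,w\rangle=\lambda_w(\gamma)$ and $\mu(y)\ge i(\K',\gamma)=2\lambda_{w'}(\gamma)$. Hence $\theta\le\lambda_w(\gamma)/\lambda_{w'}(\gamma)$.

Conversely, scale an optimal solution to an integer vector $y$, so that $2\langle y,w\rangle=\theta\mu(y)$ with $\mu(y)>0$. Compute the kernel system $\mathcal D$ of $(G^*,y)$ by Theorem~\ref{thm:kernel}. It is represented by closed walks of $G$ with load at most $2y$. Therefore
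\[
\sum_{d\in\mathcal D}\lambda_w(d)\le2\langle y,w\rangle,\qquad
\sum_{d\in\mathcal D}\lambda_{w'}(d)=\tfrac12\,i(\K',\mathcal D)=\mu(y).
\]
So one of the at most $n$ distinct curves $d$ of $\mathcal D$ has $\lambda_{w'}(d)>0$ and ratio at most $\theta$. We find it with Theorem~\ref{thm:evaluate}.

Finally, $\lambda_w\ge\lambda_{w'}$ if and only if $\theta\ge1$. Equality is tested by exchanging $w$ and $w'$.
\end{proof}

\subsection{Evaluating the Length Spectrum}
The rank graph of $\K$ may have exponentially many states, but it has a short description. A \define{run} of $X_b$ is a maximal interval of indices $j$ on which $x^j_{-1}$ is constant. By~\eqref{eq:phi}, the functions $F_{ab}$ and $\Phi_{ab}$ are affine between consecutive ends of runs.

\begin{lemma}\label{lem:runs}
There are polynomially many runs. They can be computed in polynomial time, together with all affine pieces of $F_{ab}$ and $\Phi_{ab}$.
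\end{lemma}

\begin{proof}
Concatenate the words $c^{3N}$ over the distinct oriented curves $c$ of $\K$, using pairs of consecutive arcs as letters. This word has a polynomial SLP. Consider the suffixes that start in the second copy of some $c$. They are sorted like the futures of the distinct words of $X$, and their preceding letters determine $x_{-1}$. Passing to a subsequence or repeating entries does not increase the number of runs, so (S4) gives the bound.

The future of $x^k$ begins with $q$ if and only if $\lft(q)<k\le\lft(q)+\pre(q)$. By Lemmas~\ref{lem:known} and~\ref{lem:learn} we can compute its prefix $q$ of length $2N$, and hence $x^k_{-1}$. Then $R_{ab}(k)$ equals $\lft(aq)-\lft(ab)$, plus $k-\lft(q)$ if $x^k_{-1}=a$. Once these values are available, the end of each run is found by binary search.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Store the affine pieces of each $F_{ab}$ and $\Phi_{ab}$ in sorted order. One evaluation then costs $O(\log W)$ operations, or $O(1)$ with explicit tables for unit weights.

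Given a closed walk, translate it to $T$ and reduce it in $O(\ell)$ time. If it is contractible, return $0$. Otherwise let $c$ be the result. Since $F_c(k)-k$ is non-increasing, a binary search finds a fixed point with $O(\log N)=O(\log W)$ evaluations of $F_c$. By Proposition~\ref{prop:rank}, the corresponding closed walk of $\A$ has weight $2\lambda_w(c)$.
\end{proof}

\subsection{Comparing Unmarked Length Spectra}
Assume that the weights are positive, and define the formal power series
\[
Z_w(t)=\prod_\gamma\bigl(1-t^{2\lambda_w(\gamma)}\bigr),
\]
where $\gamma$ ranges over the primitive oriented classes. Since $\lambda_w(\gamma^k)=k\lambda_w(\gamma)$, the series $Z_w$ and the unmarked spectrum determine each other. The reduction to a small determinant below is in the spirit of the kneading determinant of Milnor and Thurston~\cite{MT88}.

\begin{proposition}\label{prop:zeta}
The series $Z_w$ is a rational function. Arithmetic circuits over $\Z[t,t^{-1}]$ for a numerator and a denominator can be computed in polynomial time.
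\end{proposition}

\begin{proof}
Let $M$ be the adjacency matrix of the rank graph $\A$ of $\K$, with entry $t^\phi$ for a transition of weight $\phi$. Then $\det(I-M)$ is the product of $1-t^{\phi}$ over the primitive cyclic walks of $\A$, where $\phi$ is their weight.

By Proposition~\ref{prop:rank}, the closed walks over a power of $c$ are powers of those over $c$. Hence each primitive reduced cyclic word $c$ contributes the factor $f(c)=1-t^{2\lambda_w(c)}$ exactly $1+\pre(c^\infty)$ times. By Proposition~\ref{prop:reduced}, these words are the representatives of the primitive oriented classes, together with the set $\mathcal E$ of the $O(g)$ primitive words that are reduced but not strongly reduced. Let $\mathcal O$ be the set of distinct oriented curves of $\K$, and $m(c)$ their multiplicities. Then
\begin{equation}\label{eq:det}
\det(I-M)=Z_w\cdot\prod_{c\in\mathcal E}f(c)\cdot\prod_{c\in\mathcal O}f(c)^{m(c)}.
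\end{equation}

\emph{A small determinant.} Think of the state $(b,k)$ as the gap between $x^k$ and $x^{k+1}$. Call it \emph{regular} if both words exist and are preceded by the same arc $a$, and \emph{singular} otherwise. There are polynomially many singular states by Lemma~\ref{lem:runs}.

The transition $\tau(b,k)=(a,F_{ab}(k))$ from a regular state is called \emph{principal}. It leads to the gap between the shifts of the same two words, so $\tau$ is injective. On each run, $\tau$ is a translation and has constant weight. For any other arc $a'$, the map $F_{a'b}$ is constant on the run, including its two singular ends, and $\Phi_{a'b}$ has slope $\pm1$. So all non-principal transitions end in the polynomial set $U$ of successors of singular states.

Write $M=M_0+M_1$, where $M_0$ collects the principal transitions. The columns of $M_1$ outside $U$ vanish. Therefore
\[
\det(I-M)=\det(I-M_0)\det(I-B),
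\]
where $B$ is the $U\times U$ submatrix of $(I-M_0)^{-1}M_1$.

A $\tau$-orbit is infinite exactly when the two words around its gap have the same past, that is, when they are equal. Each $c\in\mathcal O$ thus gives $m(c)-1$ cycles of $\tau$, and there are no others. With~\eqref{eq:det} we obtain
\[
Z_w=\det(I-B)\Big/\prod_{c\in\mathcal E\cup\mathcal O}f(c).
\]
The exponents in the denominator are given by Theorem~\ref{thm:evaluate}. Determinants and powers have polynomial circuits, so it remains to compute the entries of $B$.

\emph{The orbits of $U$.} If a transition from $(b,k)$ ends between two equal words, these words have second arc $b$, and their shifts are equal words on either side of $(b,k)$. Then $(b,k)$ is regular. So no state $u\in U$ lies between equal words, and its orbit $u,\tau u,\tau^2u,\dots$ stops at a singular state after at most $N$ steps.

Partition the states into $r$ \emph{cells}: the singular states, and the maximal intervals of regular states. The states whose orbit begins with a prescribed word of cells form an interval, which is translated at each step. Since $\tau$ is injective, the intervals for different words of the same length have disjoint images. Adding one letter therefore creates at most $r$ new words, and there are at most $rL$ words of length $L$. By (S1), the word of cells visited by the orbit of $u$ has a polynomial SLP. We also have a prefix oracle for it: for each symbol of a proposed SLP, compute by composition its interval and its translation. Lemma~\ref{lem:learn} thus finds this SLP.

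\emph{The entries of $B$.} Let $\phi_j$ be the total weight of the first $j$ transitions of the orbit, and write $\tau^ju=(b_j,k_j)$. Then
\[
B_{uv}=\sum_jt^{\phi_j}M_1(\tau^ju,v).
\]
Along the orbit, keep the two monomials $t^{\phi_j+k_j}$ and $t^{\phi_j-k_j}$ and the partial sums for all $v\in U$. By the description of the transitions above, one step applies to this vector a linear map that depends only on the current cell. Its entries are sums of polynomially many powers of $t$, with exponents of polynomial bit size. Multiplying these matrices along the SLP gives a polynomial circuit for row $u$ of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unmarked}, first part]
After clearing denominators, Proposition~\ref{prop:zeta} reduces the equality of two series $Z_w$ to testing whether an arithmetic circuit computes the zero polynomial. This problem is in $\mathsf{coRP}$~\cite{IM83}. For the deterministic bound, the size of $M$ and all degrees in~\eqref{eq:det} are $W^{O(1)}$, so both series can be computed explicitly as quotients of polynomials.
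\end{proof}

\appendix
\section{The First Values of the Spectrum}\label{app:first}
We prove the second part of Theorem~\ref{thm:unmarked}. Let $L$ be the $k$-th value of the unmarked spectrum. The following lemma adapts the polynomial method for sets with few distances~\cite{LRS77}.

\begin{lemma}\label{lem:ball}
In the universal covering of $G$, at most $\binom{k+3}{4}$ lifts of any vertex lie at distance less than $L/2$ from a given point.
\end{lemma}

\begin{proof}
Let $h_1x,\dots,h_mx$ be such lifts. For $j\neq j'$, the class of $h_j^{-1}h_{j'}$ is non-trivial and has length less than $L$. It is therefore one of at most $k-1$ classes. Lift the holonomy of the hyperbolic metric to $SL_2(\R)$, and let $\Theta$ be the set of traces of these classes. Note that $2\notin\Theta$. The functions
\[
h\mapsto\prod_{\vartheta\in\Theta}\bigl(\tr(h_j^{-1}h)-\vartheta\bigr),\qquad j=1,\dots,m,
\]
are polynomials of degree at most $k-1$ in the four entries of $h$. The $j$-th one vanishes at $h_{j'}$ exactly when $j'\neq j$. They are thus linearly independent, and $m\le\binom{k+3}4$.
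\end{proof}

For each vertex $v$, run Dijkstra's algorithm in the universal covering from a lift of $v$, until $|V(G)|\binom{k+3}4$ vertices are settled. Lifted vertices are identified by homotopy tests~\cite{LR12,EW13}. By Lemma~\ref{lem:ball}, all vertices at distance less than $L/2$ are settled. List all closed walks $p\,m\,\bar q$ at $v$, where $p$ and $q$ are projections of tree paths and $m$ has one or two edges.

Any closed walk of weight at most $L$ splits around its midpoint as $p'm\,\bar q'$, where $m$ has one or two edges and $p',q'$ have weight less than $L/2$. Replacing $p'$ and $q'$ by the homotopic tree paths does not increase the weight. So the list contains a shortest representative of every class of length at most $L$. Group the listed walks by free homotopy, discard the contractible ones, keep the least weight in each class, and output the $k$ smallest values. All steps take time polynomial in $n$, $\log W$ and $k$.\qed

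\section{Spectra that Differ Only on Long Curves}\label{app:example}
Start from a canonical system of loops on $S$ with unit weights, and cut along one loop $z$. Its two copies are loops $z_0,z_2$ of weight one at vertices $v_0,v_2$. Between them insert a cylinder, with a middle loop $z_1$ of weight zero at a new vertex $v_1$, and two \emph{rungs} $v_0v_1$ and $v_1v_2$. Let $w$ give the rungs the weights $m$ and $3m$, and let $w'$ give both the weight $2m$. The graph does not depend on $m$, and the input has $O(\log m)$ bits for fixed genus.

The two spectra differ for large $m$. Fix a closed walk $\delta$ at $v_0$ that avoids $v_1$ and whose homology class is not a multiple of that of $z$. Then $\lambda_w(z_0^j\delta)\le2m+|\delta|$ for all $j$. For large $j$, a representative avoiding the rungs has more than $4m$ edges of weight one. Any other representative traverses rungs at least twice. Hence $\lambda_{w'}(z_0^j\delta)\ge4m$.

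On the other hand, the spectra agree on every class represented by $\ell$ edges with $H(\ell)<2m$. Let $j_0$ be the least number of complete crossings of the cylinder in this class. A visit to $v_1$ that returns along the same rung can be removed by a homotopy. Applying Proposition~\ref{prop:octagon} with very heavy rungs thus gives a representative with exactly $2j_0$ rung traversals and at most $H(\ell)$ edges. Its weight is less than $4mj_0+2m$ for both $w$ and $w'$. Every walk with more rung traversals has weight at least $4mj_0+2m$. So shortest walks for either weight function use rungs only in complete crossings, and on such walks $w$ and $w'$ agree. A curve distinguishing the two spectra therefore needs $m^{\Omega(1)}$ edges.

\end{document}
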